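\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{disclaimer}[theorem]{Disclaimer}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\grp}{\mathrm{grp}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Homeo}{\mathrm{Homeo}}

\title{On bounded characteristic classes via singular cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-morphism; bounded cohomology; characteristic class; classifying space; foliated bundle.}

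\begin{document}

\begin{abstract}
  In this paper, we give a short proof of the theorem of Kawasaki and Maruyama which describes the bounded characteristic classes of degree two by quasi-morphisms on the universal covering group.
  We observe that the group coboundary and the singular coboundary of a homogeneous quasi-morphism together form a two-cocycle of the classifying space.
  The theorem then follows from a few identities between cochains, without spectral sequences, exact sequences in (bounded) cohomology, or obstruction theory.
\end{abstract}

\maketitle

\section{Key Theorems}\label{sec:key}

Let $G$ be a path-connected topological group with universal covering group $\pi \colon \tG \to G$, and write $G^{\delta}$ for its underlying discrete group.
The group cohomology $H_{\grp}^2(G;\RR) = H^2(BG^{\delta};\RR)$ is the target of two natural maps
\[
  B\iota^* \colon H^2(BG;\RR) \to H_{\grp}^2(G;\RR)
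  \quad \text{and} \quad
  c_G \colon H_b^2(G;\RR) \to H_{\grp}^2(G;\RR).
\]
The first comes from the identity map $\iota \colon G^{\delta} \to G$, and its image consists of the characteristic classes of foliated $G$-bundles which are pulled back from $BG$.
The second is the comparison map, and its image consists of the classes with a bounded representative.

Kawasaki and Maruyama \cite[Theorem 1.1]{KM} determined the intersection of the two images.
The purpose of the present paper is to give a simpler proof of their result.
Below, $Q(\Gamma)$ stands for the space of homogeneous quasi-morphisms on a group $\Gamma$.

\begin{theorem}[\cite{KM}; Theorem \ref{thm:iso} below]\label{thm:main}
  The vector spaces
  \[
    Q(\tG) / \big( H_{\grp}^1(\tG;\RR) + \pi^*Q(G) \big)
    \quad \text{and} \quad
    \im(c_G) \cap \im(B\iota^*)
  \]
  are isomorphic.
\end{theorem}

The applications to symplectic and contact geometry in \cite{KM} rest mostly on the following special case.

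\begin{corollary}[{\cite[Corollary 1.2]{KM}}]
  If $\tG$ has no non-zero homomorphism to $\RR$, then $Q(\tG)/\pi^*Q(G) \cong \im(c_G) \cap \im(B\iota^*)$.
\end{corollary}

Our proof starts from the fact that a function $\mu \colon \tG \to \RR$ can be read in two ways.
It is a one-cochain of the \emph{group} $\tG$, with coboundary $\delta\mu$, and it is a singular zero-cochain of the \emph{space} $\tG$, with coboundary $d\mu$.
If $\mu$ is a homogeneous quasi-morphism, both coboundaries descend to $G$.
The tautologies
\[
  \delta\delta\mu = 0, \qquad dd\mu = 0, \qquad d\delta\mu = \delta d\mu
\]
then become exactly the three equations which define a two-cocycle of $BG$.
In the other direction, we recover $\mu$ from such a cocycle by taking a primitive on $\tG$ and homogenizing it.

\begin{remark}
  Take $G = \Homeo_+(S^1)$, and let $\mu$ be Poincar\'e's translation number.
  Up to sign, $\delta\mu$ descends to the familiar bounded cocycle for the real Euler class (see \cite{BG}).
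  The cochain $d\mu$ descends to the function which assigns to an isotopy the net change of the rotation number along it.
\end{remark}

\section{Relation to earlier work}\label{sec:earlier}

\subsection{Known arguments}

The proof in \cite{KM} passes through the transgression $\tau \colon H_{\grp}^1(\pi_1(G);\RR) \to H_{\grp}^2(G;\RR)$ and has two halves.
The algebraic half identifies the quotient in Theorem \ref{thm:main} with $\im(c_G) \cap \im(\tau)$.
It combines the Hochschild--Serre five-term sequence, a cochain formula for $\tau$, and Bouarich's exact sequence \cite{Bou} in a diagram chase.
The topological half shows that $\im(\tau) = \im(B\iota^*)$.
It compares the Serre spectral sequence of the fibration $B\pi_1(G) \to B\tG \to BG$ with that of its discrete analogue, and uses the two-connectedness of $B\tG$.

The other arguments closest to Theorem \ref{thm:main} that we know of are the following.
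\begin{itemize}
  \item The algebraic half can also be deduced from the five-term sequence of Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{KKMMM} for cochains modulo bounded cochains.
  \item For central extensions of discrete groups, passing directly between bounded cocycles and quasi-morphisms is classical; see Barge and Ghys \cite{BG}.
  A recent statement for finitely generated kernels is due to Fournier-Facio, Mangioni and Sisto \cite[Proposition 2.9]{FMS}, who report an independent proof by Tao and Wan.
  These arguments concern the algebraic half.
  \item For connected Lie groups, Chatterji, Cornulier, Mislin and Pittet \cite{CCMP} relate the boundedness of characteristic classes to the stable commutator length on $\tG$.
  They reach $BG$ through the Hurewicz theorem, the primary obstruction class, and Milnor's formula for flat bundles over surfaces.
\end{itemize}

\subsection{The present argument}

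We never introduce $\tau$, and so the proof does not split into these two halves.
Apart from elementary covering theory, we quote two textbook facts: the homogenization of quasi-morphisms, and the standard cochain complex of $BG$.

That complex comes from the work of Bott, Shulman and Stasheff \cite{BSS} and of Dupont \cite{D}, who applied it to flat bundles.
Equations like our (\ref{eq:char}), for differential forms and one degree higher, are used by Murray and Stevenson \cite{MS} to describe central extensions by the circle.
The map $\mathfrak{d}$ of Definition \ref{def:d} is the one in \cite{KM}.
Homogenizing a primitive of a bounded cocycle on $\tG$ is also a known device (\cite{BG}, \cite{Sh}).
What we add is the use of $d\mu$ alongside $\delta\mu$, which links quasi-morphisms to $BG$ directly.
We do not treat the version for non-central extensions of discrete groups, which serves as an intermediate step in \cite{KM}.

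\begin{disclaimer}
  Our hypotheses are those of \cite{KM}: the group $G$ is path-connected, locally path-connected and semilocally simply-connected.
  No finiteness condition is imposed on $\pi_1(G)$.
  Cochains, quasi-morphisms and homomorphisms to $\RR$ need not be continuous.
\end{disclaimer}

\subsection{Organization of the paper}

Section \ref{sec:prel} fixes the notation and states the facts we quote.
Section \ref{sec:constr} attaches a bounded characteristic class to each element of $Q(\tG)$.
In Section \ref{sec:iso}, we find the kernel and the image of this assignment, which proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Group cochains and quasi-morphisms}

For a group $\Gamma$, consider the maps $\varepsilon_0, \dots, \varepsilon_{p+1} \colon \Gamma^{p+1} \to \Gamma^p$, where $\varepsilon_0$ drops the first entry, $\varepsilon_{p+1}$ drops the last entry, and $\varepsilon_i$ multiplies the $i$-th and $(i+1)$-st entries for $1 \leq i \leq p$.
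The functions $\Gamma^p \to \RR$ with the coboundary
\begin{equation}\label{eq:delta}
  \delta = \sum_{i=0}^{p+1} (-1)^i \varepsilon_i^*
\end{equation}
compute $H_{\grp}^{\bullet}(\Gamma;\RR)$, and the bounded ones compute $H_b^{\bullet}(\Gamma;\RR)$.
For $F \colon \Gamma \to \RR$, we have
\[
  \delta F(x,y) = F(x) + F(y) - F(xy).
\]
In particular, $H_{\grp}^1(\Gamma;\RR)$ is the space of homomorphisms $\Gamma \to \RR$.

\begin{definition}
  We call $F \colon \Gamma \to \RR$ a \emph{quasi-morphism} when $\delta F$ is bounded, and \emph{homogeneous} when $F(x^n) = nF(x)$ for all $x \in \Gamma$ and $n \in \ZZ$.
\end{definition}

Every quasi-morphism differs from a homogeneous quasi-morphism by a bounded function \cite[Lemma 2.21]{Cal}.
Moreover, each $\mu \in Q(\Gamma)$ satisfies
\begin{equation}\label{eq:comm}
  \mu(xy) = \mu(x) + \mu(y) \quad \text{whenever } xy = yx,
\end{equation}
because in that case $n \cdot \delta\mu(x,y) = \delta\mu(x^n,y^n)$ is bounded in $n$.

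\subsection{Characteristic classes}

Let $C^{p,q}(G)$ be the space of real singular $q$-cochains on $G^p$.
It carries the singular coboundary $d \colon C^{p,q}(G) \to C^{p,q+1}(G)$ and the operator $\delta \colon C^{p,q}(G) \to C^{p+1,q}(G)$ given by (\ref{eq:delta}).
These commute with each other and with pullback by continuous homomorphisms.
An element $F$ of $C^{p,0}(G)$ is an arbitrary function on $G^p$, that is, a group $p$-cochain, and
\[
  dF(\gamma) = F(\gamma(1)) - F(\gamma(0))
\]
for a path $\gamma$ in $G^p$.

As in \cite{D}, we take for $BG$ the space glued from the products $\Delta^p \times G^p$ by the maps $\varepsilon_i$ (the fat realization of the nerve).
It is naturally weakly equivalent to Milnor's model; see \cite{tD}.

\begin{proposition}[{\cite[Proposition 5.15]{D}}]\label{prop:model}
  The complex $\bigoplus_{p+q = \bullet} C^{p,q}(G)$ with the coboundary $\delta + (-1)^p d$ computes $H^{\bullet}(BG;\RR)$, naturally in $G$.
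  The map $B\iota^*$ is induced by the projection onto the group cochains $C^{\bullet,0}(G)$.
\end{proposition}

\begin{remark}
  The first assertion holds for every simplicial space, and the second is its naturality for $\iota$.
  Both can be seen by cellular cohomology.
  Replace each $G^p$ by the complex with one $q$-cell for each of its singular $q$-simplices.
  This preserves the weak homotopy type of the fat realization \cite[Theorem 2.2]{ERW}, and yields a CW complex with one cell $\Delta^p \times \Delta^q$ for each singular $q$-simplex of $G^p$.
  Its cellular cochain complex is the one above, and the cells with $q = 0$ form $BG^{\delta}$.
\end{remark}

In degree two, Proposition \ref{prop:model} reads as follows.

\begin{lemma}\label{lem:char}
  Let $z \colon G^2 \to \RR$ satisfy $\delta z = 0$.
  Then $[z] \in \im(B\iota^*)$ if and only if there is a singular one-cochain $a$ on $G$ with
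  \begin{equation}\label{eq:char}
    da = 0 \quad \text{and} \quad dz = \delta a.
  \end{equation}
\end{lemma}

\begin{proof}
  Write a cochain of total degree two as $(z,-a,e)$, with entries in $C^{2,0}(G)$, $C^{1,1}(G)$ and $C^{0,2}(G)$.
  Since $G^0$ is a point, $\delta e$ and $de$ are alternating sums of two and four equal terms, and so they vanish.
  The other components of the total coboundary are $\delta z$, $dz - \delta a$ and $da$.
  Hence a class lies in $\im(B\iota^*)$ exactly when (\ref{eq:char}) is solvable for some representative.
  The choice of representative does not matter: if $a$ is a solution for $z$, then $a + db$ is a solution for $z + \delta b$.
\end{proof}

\section{Construction of bounded characteristic classes}\label{sec:constr}

Set $K = \mathrm{Ker}(\pi)$.
As a discrete normal subgroup of the connected group $\tG$, it is central.
Every singular simplex of $G^p$ lifts to $\tG^p$, and the lift is unique up to translation by $K^p$.
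Therefore
\begin{equation}\label{eq:descent}
  \pi^* \text{ maps } C^{p,q}(G) \text{ bijectively onto the } K^p\text{-invariant part of } C^{p,q}(\tG).
\end{equation}

Let $\mu \in Q(\tG)$.
By (\ref{eq:comm}), we have $\mu(kx) = \mu(k) + \mu(x)$ for $k \in K$ and $x \in \tG$.
Hence
\[
  \delta\mu(kx, ly) = \delta\mu(x,y)
  \quad \text{and} \quad
  d\mu(k\gamma) = d\mu(\gamma)
\]
for all $k, l \in K$, all $x, y \in \tG$ and all paths $\gamma$ in $\tG$.
By (\ref{eq:descent}), there are unique cochains $z_{\mu} \in C^{2,0}(G)$ and $a_{\mu} \in C^{1,1}(G)$ with
\[
  \pi^* z_{\mu} = \delta\mu
  \quad \text{and} \quad
  \pi^* a_{\mu} = d\mu.
\]

\begin{lemma}\label{lem:class}
  The cochain $z_{\mu}$ is a bounded group cocycle, and $[z_{\mu}] \in \im(B\iota^*)$.
\end{lemma}

\begin{proof}
  It is bounded because $\delta\mu$ is.
  Since $\pi^*$ is injective, the identities $\delta\delta\mu = 0$, $dd\mu = 0$ and $d\delta\mu = \delta d\mu$ give $\delta z_{\mu} = 0$, $da_{\mu} = 0$ and $dz_{\mu} = \delta a_{\mu}$.
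  Now apply Lemma \ref{lem:char}.
\end{proof}

\begin{definition}\label{def:d}
  Let $\mathfrak{d} \colon Q(\tG) \to \im(c_G) \cap \im(B\iota^*)$ be the linear map $\mu \mapsto [z_{\mu}]$.
\end{definition}

\section{On the kernel and the image}\label{sec:iso}

\begin{lemma}\label{lem:ker}
  The kernel of $\mathfrak{d}$ is $H_{\grp}^1(\tG;\RR) + \pi^*Q(G)$.
\end{lemma}

\begin{proof}
  If $\mu = h + \pi^* b$ with $h$ a homomorphism and $b \in Q(G)$, then $z_{\mu} = \delta b$.
  Conversely, suppose that $z_{\mu} = \delta b$ for a function $b \colon G \to \RR$.
  Then $h = \mu - \pi^* b$ satisfies $\delta h = 0$, so it is a homomorphism.
  The function $b$ is a quasi-morphism because $\delta b = z_{\mu}$ is bounded, and it is homogeneous because $\pi^* b = \mu - h$ is.
\end{proof}

\begin{lemma}\label{lem:surj}
  The map $\mathfrak{d}$ is surjective.
\end{lemma}

\begin{proof}
  Let $z$ be a bounded cocycle with $[z] \in \im(B\iota^*)$, and take $a$ as in Lemma \ref{lem:char}.
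  Since $\tG$ is simply connected, the singular one-cocycle $\pi^* a$ equals $dF$ for some $F \colon \tG \to \RR$.
  We have
  \[
    d(\pi^* z - \delta F) = \pi^*(dz - \delta a) = 0,
  \]
  and so $\pi^* z - \delta F$ is a constant $t$ on the path-connected space $\tG^2$.
  Since $\delta(F + t) = \delta F + t$, replacing $F$ by $F + t$ gives
  \[
    dF = \pi^* a \quad \text{and} \quad \delta F = \pi^* z.
  \]
  Thus $F$ is a quasi-morphism.
  Choose $\mu \in Q(\tG)$ such that $u = \mu - F$ is bounded.

  Let $k \in K$ and $x \in \tG$.
  The cochain $du = \pi^*(a_{\mu} - a)$ takes the same value on a path from $1$ to $x$ and on its translate by $k$, that is,
  \[
    u(kx) - u(x) = u(k) - u(1).
  \]
  Summing over $x = 1, k, \dots, k^{n-1}$, we get $u(k^n) - u(1) = n\,(u(k) - u(1))$.
  As $u$ is bounded, this forces $u(k) = u(1)$, and hence $u(kx) = u(x)$.
  Therefore $u = \pi^* b$ for a function $b$ on $G$.
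  Applying $\delta$ to $\mu = F + \pi^* b$ gives $z_{\mu} = z + \delta b$, so that $\mathfrak{d}(\mu) = [z]$.
\end{proof}

Lemmas \ref{lem:ker} and \ref{lem:surj} prove Theorem \ref{thm:main} in the following explicit form.

\begin{theorem}\label{thm:iso}
  The assignment $\mu \mapsto [z_{\mu}]$ defines an isomorphism
  \[
    Q(\tG) / \big( H_{\grp}^1(\tG;\RR) + \pi^*Q(G) \big) \xrightarrow{\cong} \im(c_G) \cap \im(B\iota^*).
  \]
\end{theorem}

\end{document}
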